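\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Ht}{\widetilde H}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!t}}
\newcommand{\ba}{\mathbf a}
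\newcommand{\bb}{\mathbf b}

\title[Shorter formulas for Macdonald polynomials]{Shorter formulas for modified, integral\\ and quasisymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give two new manifestly positive formulas for the modified Macdonald polynomials $\Ht_\lambda(x_1,\dots,x_N;q,t)$. The first is a sum over \emph{marked tableaux}. It never has more terms than the compact formula of Corteel, Haglund, Mandelshtam, Mason and Williams. When the parts of $\lambda$ are repeated $m$ times it has $m^{O(N)}$ terms, while the formulas of Garbali--Wheeler and Jin--Lin have $m^{\Omega(N^2)}$. The second has $e^{o(n)}$ terms for fixed $N$, uniformly over all partitions $\lambda$ of $n$. This includes partitions with distinct parts, for which the earlier formulas have $N^n$ terms. We also shorten the multiline queue formula for the integral and quasisymmetric Macdonald polynomials.
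\end{abstract}

\maketitle

\section{Introduction}

The \emph{Macdonald polynomials} $P_\lambda(X;q,t)$ \cite{Mac95} form a two-parameter basis of the symmetric functions, with the Schur and Hall--Littlewood bases as special cases. Rescaling them gives the \emph{integral forms} $J_\lambda(X;q,t)$. A plethystic substitution then gives the \emph{modified Macdonald polynomials} $\Ht_\lambda(X;q,t)$, which are Schur positive by a theorem of Haiman \cite{Hai01}. Haglund, Haiman and Loehr \cite{HHL05} expressed $\Ht_\lambda$ as a generating function for fillings of a Young diagram. For a partition of $n$ and an alphabet of $N$ variables, their formula has $N^n$ terms.

Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW} looked for \emph{compact} formulas, which remain positive and explicit but have fewer terms. They showed that columns of equal height may be sorted, at the cost of a $t$-multinomial coefficient. There is a parallel formula for the queue inversion statistic \cite{AMM23,Man24}. Garbali and Wheeler \cite{GW20} derived from a lattice model an expansion in products of $t$-binomial coefficients. Recently Jin and Lin \cite{JL25} compressed the sorted tableaux further, and obtained the Garbali--Wheeler expansion together with three companions. To our knowledge these are the shortest positive formulas that apply to all shapes. They have two limitations. They use at least $\binom N2$ summation indices to describe how two adjacent rows of a rectangle fit together, and they save nothing when the columns have distinct heights.

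In this paper we address both limitations. Our first main result (Theorem~\ref{thm:marked}) is a formula for $\Ht_\lambda$ as a sum over \emph{marked tableaux}, in which the $\binom N2$ indices are replaced by $N-1$. For shapes of bounded height it computes every monomial coefficient with at most exponentially many terms, whereas the earlier expansions need factorially many for the coefficient of $x_1\cdots x_n$. Our second main result (Theorem~\ref{thm:tiles}) does not rely on repeated columns. For fixed $N$ and every partition of $n$, it expresses $\Ht_\lambda$ as a sum over
\[
\exp\bigl(O\bigl(n(\log\log n)^2/\log n\bigr)\bigr)
\]
fillings, weighted by products of multinomial coefficients. As far as we know, this is the first positive formula of subexponential length for all shapes. Our third result (Theorem~\ref{thm:JG}) applies markings to $J_\lambda$ and to the \emph{quasisymmetric Macdonald polynomials} $G_\gamma$ of \cite{CHMMW}. Our comparisons for $\Ht_\lambda$ concern positive formulas only, and so exclude expansions with signs and denominators such as that of \cite{LS06}.

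The first formula draws on rook theory. The sum over the arrangements of one row is essentially a $q$-hit polynomial of Garsia and Remmel \cite{GR86,Dwo98}, and Haglund \cite[Section~5]{Hag98} expanded such polynomials in products of Gaussian binomials. For a general board his expansion has terms of both signs. We remove the signs by rotating the alphabet, as in the cycle lemma \cite{DM47}; a related reduction to Dyck boards appears in \cite[Corollary~6.3]{HOY24}. A recent preprint of Garbali \cite{Gar26} also concerns the positivity of the series in \cite{GW20}, and we have not been able to compare it with our Proposition~\ref{prop:local}. The second formula is independent of these works. It borrows the ideas of the ``four Russians'' algorithm \cite{ADKF70} and of the method of types \cite{Csi98}.

Section~\ref{sec:def} fixes notation. We prove the marked tableau formula in Section~\ref{sec:marked} and count its terms in Section~\ref{sec:count}. Section~\ref{sec:tiles} contains the subexponential formula, and Section~\ref{sec:JG} treats $J_\lambda$ and $G_\gamma$.

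\section{Definitions}\label{sec:def}

Throughout, $X=(x_1,\dots,x_N)$, and a \emph{letter} is an element of $\{1,\dots,N\}$. Taking $N\ge|\lambda|$ determines the symmetric function $\Ht_\lambda$. We write $\chi$ for the indicator of a statement, $[k]_t!$ for the $t$-factorial, and $\qb{a}{b}$ for the $t$-binomial coefficient, which is zero unless $0\le b\le a$. In each formula for $\Ht_\lambda$ below, a \emph{term} is a monomial in $X,q,t$ times a nonzero product of binomial or $t$-binomial coefficients.

The diagram $\dg(\lambda)$ consists of bottom-justified \emph{columns} of heights $\lambda_1\ge\lambda_2\ge\cdots$. The cell $(i,r)$ lies in column $i$ and row $r$. Its \emph{leg} counts the cells above it, and its \emph{arm} counts the cells to its right. A \emph{filling} $\sigma$ places a letter in each cell, and $x^\sigma=\prod x_{\sigma(i,r)}$. The exponent vector of $x^\sigma$ is the \emph{content} of $\sigma$. We set $\sigma(i,0)=N$, which has the same effect as the usual basement of $\infty$'s. Let $\Des(\sigma)$ be the set of \emph{descents}, that is, cells with $\sigma(i,r)>\sigma(i,r-1)$, and let
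\[
\maj(\sigma)=\sum_{s\in\Des(\sigma)}(\leg(s)+1).
\]

For $0\le p\le N$, let $\prec_p$ be the rotated order $p+1\prec_p\cdots\prec_p N\prec_p1\prec_p\cdots\prec_p p$. For letters $a,b,c$ put
\begin{equation}\label{eq:Q}
Q(a,b,c)=\chi(c\prec_b a)=\chi(a>c)+\chi(c>b)-\chi(a>b).
\end{equation}
The number of \emph{inversion triples} of $\sigma$ is
\[
\inv(\sigma)=\sum Q\bigl(\sigma(i,r),\sigma(i,r-1),\sigma(i',r)\bigr),
\]
summed over pairs of cells $(i,r),(i',r)$ with $i<i'$.

Let $m_j$ be the number of columns of height $j$. If $m_j>0$ and $1\le r\le j$, the \emph{segment} $(r,j)$ is the set of cells of these columns that lie in row $r$. A \emph{tabloid} assigns to each segment a multiset $A_{r,j}$ of $m_j$ letters, and $\Tab(\lambda)$ is the set of tabloids. Every filling has an underlying tabloid. We let $A_{0,j}$ consist of $m_j$ copies of $N$. For multisets $A$ and $B$, we let $\langle A,B\rangle$ be the number of pairs $(a,b)\in A\times B$ with $a>b$, counted with multiplicity.

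\section{A compact formula for modified Macdonald polynomials}\label{sec:marked}

We start from the two formulas that we wish to shorten. Call two fillings \emph{column equivalent} if they differ by a permutation of columns of equal height. The set $\ST(\lambda)$ of \emph{sorted tableaux} of \cite{CHMMW} contains one filling from each class, and $\perm_t(\sigma)$ is the $t$-multinomial analogue of the size of the class.

\begin{theorem}[{\cite{HHL05,CHMMW}}]\label{thm:HHL}
We have
\[
\Ht_\lambda(X;q,t)=\sum_{\sigma}x^\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}
=\sum_{\sigma\in\ST(\lambda)}x^\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}\perm_t(\sigma),
\]
where the first sum is over all fillings of $\dg(\lambda)$.
\end{theorem}

A sorted tableau remembers each of its columns in full. We will remember only the tabloid, together with marks on some of its entries.

Let $A$ and $B$ be multisets of $m$ letters, thought of as a segment and the segment below it. Let $k_a$ be the multiplicity of $a$ in $A$, and put
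\[
\eta(p)=\#\{b\in B:b\le p\}-\#\{a\in A:a\le p\},\qquad M=\max_{0\le p<N}\eta(p)\ge0 .
\]
Let $p$ be the smallest index with $\eta(p)=M$, and write $\prec$ for $\prec_p$. For each letter $a$ set
\[
K_a=\#\{c\in A:c\preceq a\},\qquad L_a=\#\{b\in B:b\prec a\}.
\]
Considering $a>p$ and $a\le p$ separately, and using $|A|=|B|$, we find
\begin{equation}\label{eq:ballot}
L_a-(K_a-k_a)=\eta(a-1)-M\le0 .
\end{equation}

\begin{definition}\label{def:marking}
A \emph{marking of $A$ over $B$} is an integer vector $e=(e_1,\dots,e_N)$ such that, for every letter $a$,
\[
0\le e_a\le k_a\qquad\text{and}\qquad g_a:=L_a-\sum_{c\preceq a}e_c\ge0 .
\]
We say that $e_a$ copies of $a$ are marked. With $|e|=\sum_ae_a$, define
\[
d(e)=M+|e|,\qquad
w(e)=\prod_{a=1}^N t^{(k_a-e_a)g_a}\qb{g_a+e_a}{e_a}\qb{K_a-g_a-e_a}{k_a-e_a}.
\]
\end{definition}

By \eqref{eq:ballot} we have $K_a-g_a-e_a\ge K_a-L_a\ge k_a$, so $w(e)$ is a nonzero element of $\mathbb N[t]$. If all entries of $B$ equal $N$, then the only marking is $e=0$, and $w(e)$ is a $t$-multinomial coefficient.

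\begin{definition}
A \emph{marked tableau} $T$ is a tabloid together with a marking $e_{r,j}$ of $A_{r,j}$ over $A_{r-1,j}$ for every segment. We write $\MT(\lambda)$ for the set of marked tableaux, and $x^T$ for the product of the $x_a$ over all entries $a$. Let $C_{r,j}$ be the multiset of entries of row $r$ to the right of the segment $(r,j)$. Define
\begin{gather*}
\maj(T)=\sum_{(r,j)}(j-r+1)\,d(e_{r,j}),\qquad \wt_t(T)=\prod_{(r,j)}w(e_{r,j}),\\
\inv(T)=\sum_{(r,j)}\Bigl(\langle A_{r,j},C_{r,j}\rangle+\langle C_{r,j},A_{r-1,j}\rangle-|C_{r,j}|\,d(e_{r,j})\Bigr).
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:marked}
For every partition $\lambda$,
\[
\Ht_\lambda(X;q,t)=\sum_{T\in\MT(\lambda)}x^Tq^{\maj(T)}t^{\inv(T)}\wt_t(T),
\]
and $\inv(T)\ge0$ for all $T$.
\end{theorem}

\begin{example}
The coefficient of $x_1x_2x_3x_4$ in $\Ht_{2,2}$ is a sum over $24$ fillings, or over $12$ sorted tableaux. There are $8$ marked tableaux of this content. They are listed below, with primes as marks and $e$ the marking of the top row.
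\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
\text{top row}&12&13&13'&14&23&24&24'&34\\
\text{bottom row}&34&24&24&23&14&13&13&12\\ \hline
\text{order }\prec&1234&1234&1234&4123&2341&2341&2341&3412\\
d(e)&0&0&1&1&1&1&2&2\\
w(e)&1+t&t&1&1+t&1+t&t&1&1+t
\end{array}
\]
In each case $\inv(T)=0$ and the bottom row contributes $1+t$. The total is $(1+q)(1+t)(1+2q+2t+qt)$.
\end{example}

To prove Theorem~\ref{thm:marked}, we sum over the arrangements of one segment at a time. For words $\ba=a_1\cdots a_m$ and $\bb=b_1\cdots b_m$, put
\[
\des(\ba,\bb)=\sum_i\chi(a_i>b_i),\qquad \inv(\ba,\bb)=\sum_{i<i'}Q(a_i,b_i,a_{i'}).
\]

\begin{proposition}\label{prop:local}
Let $\bb$ be any arrangement of $B$. Then
\[
\sum_{\ba}z^{\des(\ba,\bb)}t^{\inv(\ba,\bb)}=\sum_e z^{d(e)}w(e),
\]
where $\ba$ runs over the distinct arrangements of $A$, and $e$ over the markings of $A$ over $B$.
\end{proposition}

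We will expand one polynomial in two ways. For integers $u\le v$, let
\[
f_{[u,v]}(y)=\frac1{[v-u]_t!}\prod_{c=u}^{v-1}(y-t^c).
\]
Then
\begin{equation}\label{eq:shift}
f_{[u,v]}(ty)=t^{v-u}f_{[u-1,v-1]}(y).
\end{equation}
Hence a linear relation among products of these polynomials, all of the same degree, remains true when every interval is translated by the same integer. The operator $\partial f=(f(ty)-f(y))/((t-1)y)$ kills exactly the constants, and satisfies
\begin{equation}\label{eq:der}
\partial f_{[u,v]}=f_{[u,v-1]}\quad(u<v),\qquad \partial(fg)=(\partial f)\,g+f(ty)\,\partial g .
\end{equation}

The next lemma is a form of the factorization theorem for $q$-hit numbers \cite{GR86,Dwo98,Hag98}. We give a direct proof, valid for every arrangement $\bb$.

\begin{lemma}\label{lem:factor}
Let $I_a=[\eta(a-1)-k_a,\ \eta(a-1)]$. For any arrangement $\bb$ of $B$,
\begin{equation}\label{eq:factor}
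\prod_{a=1}^Nf_{I_a}=\sum_{\ba}t^{\inv(\ba,\bb)}f_{[\des(\ba,\bb)-m,\ \des(\ba,\bb)]} .
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $m$. Both sides equal $1$ when $m=0$, so let $m>0$ and $\beta=b_1$.

For a letter $\alpha$ occurring in $A$, delete one copy of $\alpha$ from $A$ and one copy of $\beta$ from $B$, and let $I^\alpha_a$ be the intervals of the resulting pair. The deletion adds $\chi(a>\alpha)-\chi(a>\beta)$ to $\eta(a-1)$. Put $\delta_\alpha=\chi(\alpha\le\beta)$. By \eqref{eq:Q},
\[
I_a^\alpha-\delta_\alpha=I_a-\chi(a\prec_\beta\alpha)\qquad(a\ne\alpha),
\]
while $I^\alpha_\alpha-\delta_\alpha$ is $I_\alpha$ with its right endpoint lowered by one. Now differentiate the left side of \eqref{eq:factor}, taking the factors in the order $\prec_\beta$. By \eqref{eq:shift} and \eqref{eq:der},
\[
\partial\prod_af_{I_a}=\sum_{\alpha:\,k_\alpha>0}t^{n_\alpha}\prod_af_{I^\alpha_a-\delta_\alpha},
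\qquad n_\alpha=\#\{c\in A:c\prec_\beta\alpha\}.
\]
Write $\ba=\alpha\ba'$ and $\bb=\beta\bb'$. Then $\inv(\ba,\bb)=n_\alpha+\inv(\ba',\bb')$ and $\des(\ba,\bb)=1-\delta_\alpha+\des(\ba',\bb')$. The inductive hypothesis, translated by $-\delta_\alpha$, therefore gives
\[
\partial\prod_af_{I_a}=\sum_{\ba}t^{\inv(\ba,\bb)}f_{[\des(\ba,\bb)-m,\ \des(\ba,\bb)-1]} .
\]
So the two sides of \eqref{eq:factor} differ by a constant, and it suffices to find a common zero.

Let $\alpha$ be the smallest entry of $A$, and let $v=\eta(\alpha-1)$, the number of entries of $B$ less than $\alpha$. The factor $f_{I_\alpha}$ vanishes at $y=t^{v-1}$. For any $\ba$, the number $d=\des(\ba,\bb)$ is at least $v$. If $v=0$, then $\alpha$ cannot be a descent, so $d\le m-1$. In all cases $d-m\le v-1\le d-1$, so every summand on the right vanishes at $t^{v-1}$ too.
\end{proof}

The case of two letters is a version of the $q$-Pfaff--Saalsch\"utz identity.

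\begin{lemma}\label{lem:product}
Suppose that the intervals $[u,v]$ and $[u',v']$ meet, and let $k=v'-u'$. Then
\[
f_{[u,v]}f_{[u',v']}=\sum_{e=0}^kt^{(k-e)(v'-u-e)}\qb{v'-u}{e}\qb{v-u'}{k-e}f_{[u-k+e,\ v+e]}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:factor} with $N=2$, $A=\{1^{v-u}2^{k}\}$ and $\bb=1^{v'-u}2^{v-u'}$. Here $I_1=[u,v]-v$ and $I_2=[u',v']-v$. An arrangement has $e$ descents exactly when $e$ of its $2$'s lie in the first $v'-u$ positions. The statistic $\inv$ counts the pairs in which a $1$ in these positions precedes a $2$, and the pairs in which a $2$ in the remaining positions precedes a $1$. Pairs within the two groups of positions give the two binomial coefficients, and there are $(k-e)(v'-u-e)$ pairs between the groups. Finally, translate by $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
By \eqref{eq:ballot}, $I_a-M=[L_a-K_a,\ L_a-K_a+k_a]$. Starting from $f_{[0,0]}=1$, we multiply by the polynomials $f_{I_a-M}$ in the order $\prec$.

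Suppose inductively that the product over the letters $c\prec a$ is a sum over the vectors $(e_c)_{c\prec a}$ satisfying the inequalities of Definition~\ref{def:marking} for these letters. Suppose also that each summand is the corresponding part of $w(e)$ times $f_{[u,v]}$, where $E=\sum_{c\prec a}e_c$ and $[u,v]=[E-K_a+k_a,\ E]$. For $[u',v']=I_a-M$ we have
\[
v'-u=L_a-E\ge0,\qquad v-u'=K_a-L_a+E\ge k_a .
\]
The first inequality holds because $L_c$ weakly increases along $\prec$, and the second follows from \eqref{eq:ballot}. So Lemma~\ref{lem:product} applies. Its summand with index $e_a$ is nonzero exactly when $g_a\ge0$. The coefficient of this summand is the factor of $w(e)$ indexed by $a$, and its interval is $[E+e_a-K_a,\ E+e_a]$. This completes the inductive step. After the last letter we translate by $M$, and obtain
\[
\prod_af_{I_a}=\sum_ew(e)\,f_{[d(e)-m,\ d(e)]}.
\]

Taking $a=1$ in \eqref{eq:ballot} shows that at least $K_1-L_1\ge M$ entries are unmarked, so $0\le d(e)\le m$. The polynomials $f_{[d-m,d]}$ with $0\le d\le m$ are linearly independent, because at $y=t^{d_0}$ the one with $d=d_0$ is nonzero and those with $d>d_0$ vanish. The proposition follows by comparing coefficients with \eqref{eq:factor}.
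\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
In the first sum of Theorem~\ref{thm:HHL}, consider the fillings with a fixed tabloid. Let $\ba$ be the word in the segment $(r,j)$, let $\bb$ be the word below it, and let $C=C_{r,j}$. The segment contributes $(j-r+1)\des(\ba,\bb)$ to $\maj$. The pairs of cells whose left member lies in the segment contribute to $\inv$ the amount $\inv(\ba,\bb)$, plus
\begin{equation}\label{eq:cross}
\sum_i\sum_{c\in C}Q(a_i,b_i,c)=\langle A_{r,j},C\rangle+\langle C,A_{r-1,j}\rangle-|C|\des(\ba,\bb).
\end{equation}
For each $j$, sum over the arrangements of the segments $(j,j),(j-1,j),\dots,(1,j)$ in this order, using Proposition~\ref{prop:local} with $z=q^{j-r+1}t^{-|C|}$. Each sum is independent of the arrangement of the segment below, so it factors out of the later sums. This yields the formula.

By Proposition~\ref{prop:local}, each $d(e)$ equals $\des(\ba,\bb)$ for some $\ba$. Hence \eqref{eq:cross} shows that each summand of $\inv(T)$ is nonnegative.
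\end{proof}

\section{The number of terms}\label{sec:count}

We first recall the index set of the Garbali--Wheeler expansion; see \cite[Theorems~1 and~2]{GW20} and \cite[Theorem~1.4]{JL25}. A term consists of a tabloid and, for each pair of vertically adjacent segments, an integer array $(s^i_k)_{1\le i\le k\le N}$. If $\nu^k$ and $\tilde\nu^k$ count the entries at most $k$ in the upper and lower segment, then $s_N^i=\nu^i-\nu^{i-1}$, and the array contributes a monomial times
\begin{equation}\label{eq:GW}
\prod_{k=1}^{N-1}\qb{\tilde\nu^{k+1}-\sum_{i\le k}s^i_{k+1}}{\tilde\nu^{k}-\sum_{i\le k}s^i_{k}}\prod_{i\le k}\qb{s^i_{k+1}}{s^i_k}.
\end{equation}
Two of the four expansions in \cite[Theorem~1.4]{JL25} use these arrays. The other two use the same product, with $i$ and $k$ starting from $0$, with $s^0_0=0$, and with $s^i_N=\nu^{i+1}-\nu^i$.

\begin{theorem}\label{thm:count}
Let $\lambda$ be a partition of $n$.
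\begin{enumerate}
\item[(a)] For every content, there are at most as many marked tableaux as sorted tableaux.
\item[(b)] We have $|\Tab(\lambda)|\le|\MT(\lambda)|\le|\Tab(\lambda)|^2$.
\item[(c)] Fix a finite set $S$ of positive integers, and let $R=\sum_{j\in S}j$ and $R'=R-|S|$. If $\lambda$ consists of $m$ copies of each $j\in S$, then as $m\to\infty$ the numbers of terms are as follows.
\end{enumerate}
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{l|c|c}
&\text{all terms, $N$ fixed}&\text{coefficient of }x_1\cdots x_n\\ \hline
\text{sorted tableaux}&\Theta\bigl(m^{\sum_{j\in S}(N^j-1)}\bigr)&\ge (m!)^{R'}\\
\text{Garbali--Wheeler, Jin--Lin}&\Omega\bigl(m^{(N-1)R+\binom N2R'}\bigr)&\ge(m!)^{R'}\\
\text{marked tableaux}&O\bigl(m^{(N-1)R+(N-1)R'}\bigr)&\le(2R)^{Rm}
\end{array}
\]
\end{theorem}

Thus the exponent of $m$ drops strictly whenever $N\ge3$ and $\lambda_1\ge2$. Each of these formulas has at least one term per tabloid, and (b) says that ours exceeds this lower bound at most quadratically, for all $\lambda$ and $N$.

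\begin{proof}
(a) Given a filling, mark each entry $a$ whose lower neighbor $b$ satisfies $b\prec a$, where $\prec$ is the order attached to the two segments. The marked entries $\preceq a$ lie above distinct cells with entries $\prec a$, so we obtain a marked tableau of the same content. Column equivalent fillings have the same image. It remains to show that the map is onto.

Given a marking $e$ of $A$ over $B$, list $B$ as $b_1\preceq\dots\preceq b_m$. Place the marked entries in $\prec$-increasing order above $b_1,\dots,b_{|e|}$, and the unmarked ones in $\prec$-increasing order above the rest. If $a$ is the $i$th marked entry, then $L_a\ge i$, so $b_i\prec a$. By \eqref{eq:ballot}, the $l$th smallest entry of $A$ is $\preceq b_l$ for every $l$. Hence the $i$th unmarked entry is $\preceq b_{|e|+i}$. Matching the segments in this way from the bottom up produces a preimage.

(b) The vector $e=0$ is always a marking. In any marking, the first letter of the order $\prec$ has $e_a=0$, and the other $N-1$ coordinates have sum at most $m_j$. So a segment has at most $\binom{m_j+N-1}{N-1}$ markings, which is also the number of choices for $A_{r,j}$.

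(c) There are $R$ segments, of which $R'$ lie above the bottom row. The proof of (b) gives $|\MT(\lambda)|\le\binom{m+N-1}{N-1}^{R+R'}$. For any fixed content there are at most $R^n$ tabloids, each with at most $2^n$ markings, and $n=Rm$. This proves the last row of the table.

Sorted tableaux correspond to multisets of columns. There are $\prod_{j\in S}\binom{N^j+m-1}{m}$ in all, and $n!/(m!)^{|S|}\ge(m!)^{R'}$ of content $(1^n)$. This proves the first row.

For the middle row, let $(c_{ab})$ be a nonnegative integer matrix whose row and column sums are the multiplicities in the upper and lower segment. Put $s^i_k=\sum_{b\le k}c_{ib}$. The first binomial in \eqref{eq:GW} then has entries
\[
\sum_{a>k,\ b\le k+1}c_{ab}\ \ge\sum_{a>k,\ b\le k}c_{ab}\ \ge0,
\]
so \eqref{eq:GW} is nonzero. The array determines the $c_{ab}$ with $a<b$. The same holds for the second kind of array, with $s^i_k=\sum_{b\le k}c_{i+1,b}$.

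For content $(1^n)$, choose a tabloid in which all entries of each segment above the bottom row are smaller than all entries of the segment below. Each adjacent pair then admits $m!$ matrices, all supported above the diagonal, and these give distinct arrays.

For fixed $N$, take a small $\varepsilon>0$. Choose the multiplicities in each segment weakly decreasing, so that the content is a partition, and within $\varepsilon m$ of $m/N$. This can be done in $\Omega(m^{(N-1)R})$ ways. For each adjacent pair, choose the $\binom N2$ entries $c_{ab}$ with $a<b$ freely within $\varepsilon m$ of $m/N^2$, and set $c_{ab}=\lfloor m/N^2\rfloor$ for $a>b+1$. The row and column sums determine $c_{11},c_{21},c_{22},c_{32},\dots,c_{NN}$ in turn. These integers equal $m/N^2+O(\varepsilon m+1)$, so they are nonnegative for small $\varepsilon$ and large $m$.
\end{proof}

\begin{remark}
The comparison with \cite{GW20,JL25} in (c) is asymptotic. For a particular pair of segments, there may be fewer arrays than markings.
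\end{remark}

\section{A subexponential formula for all shapes}\label{sec:tiles}

If $\lambda$ has distinct parts, then every segment is a single cell, and all the formulas above have $N^n$ terms. Keeping only those contents that are partitions saves at most a factor of $N!$. For a staircase, the symmetry $\Ht_\lambda(X;q,t)=\Ht_{\lambda'}(X;t,q)$ does not help either. In this section we sort square pieces of the diagram in place of columns, at many scales at once.

For $l\ge0$, cut $\dg(\lambda)$ along the square grid of mesh $2^l$ based at its lower left corner. The nonempty pieces are the \emph{tiles of level $l$}. A tile of level $l\ge1$ is a union of at most four tiles of level $l-1$, its \emph{children}. Each tile $\tau$ is a translate of a partition diagram, so the restriction $\sigma|_\tau$ of a filling has its own descents, $\maj$ and $\inv$. A row or column of $\tau$ is \emph{open} if the row or column of $\dg(\lambda)$ containing it has a cell outside $\tau$.

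\begin{definition}
The \emph{profile} of a tile $\tau$ in a filling $\sigma$ consists of the following data, with positions taken relative to the corner of $\tau$:
\begin{enumerate}
\item[(P1)] the level and shape of $\tau$, and which of its rows and columns are open;
\item[(P2)] for each open column, its top entry, its bottom entry, and the number of descents of $\sigma|_\tau$ in it;
\item[(P3)] for each open row, its multiset of entries, and the number of descents of $\sigma|_\tau$ in it;
\item[(P4)] the entry of $\tau$, if $\tau$ has level $0$.
\end{enumerate}
The \emph{pattern} of a tile of positive level is its profile, followed by the profiles of its children in their respective positions.
\end{definition}

Fix a total order on patterns and a total order on the tiles of each level, for instance the lexicographic ones.

\begin{definition}
A filling $\sigma$ is \emph{$h$-sorted} if, for each profile $\pi$ of level $1,\dots,h$, the patterns of the tiles with profile $\pi$ appear in weakly increasing order. Let $n_\pi$ and $n_\rho$ be the numbers of tiles with profile $\pi$ and with pattern $\rho$. Define
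\[
\mult_h(\sigma)=\prod_\pi\frac{n_\pi!}{\prod_\rho n_\rho!},
\]
where $\pi$ runs over the profiles of levels $1,\dots,h$, and $\rho$ over the patterns that begin with $\pi$.
\end{definition}

\begin{theorem}\label{thm:tiles}
For every partition $\lambda$ of $n$ and every $h\ge1$,
\[
\Ht_\lambda(X;q,t)=\sum_{\sigma\ h\text{-sorted}}x^\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}\mult_h(\sigma).
\]
With $k=2^h$ and $\kappa=16N^2(k+1)^{N+1}$, the sum has at most $\kappa^{2n/k}(n+1)^{2\kappa^{3k}}$ terms. In particular, if $N$ is fixed, $n$ is large, and $h$ is the largest integer with $\kappa^{3k}\le\sqrt n$, then the number of terms is at most
\[
\exp\left(O\left(\frac{n(\log\log n)^2}{\log n}\right)\right),
\]
where the implied constant depends only on $N$.
\end{theorem}

\begin{example}
Let $\lambda=(8)$ and $h=2$, and read the column from bottom to top. In the fillings $1211\,1121$ and $1121\,1211$, each tile of level $2$ begins and ends with $1$ and has one descent. So these tiles all have the same profile. Exactly one of the two fillings is $2$-sorted, and it has $\mult_2=2$. Both have weight $x_1^6x_2^2q^9$.
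\end{example}

The proof rests on the fact that a tile interacts with the rest of the diagram only through its profile.

\begin{lemma}\label{lem:profile}
\leavevmode
\begin{enumerate}
\item[(a)] The profile of a tile of positive level is determined by its data \textup{(P1)} and the profiles of its children.
\item[(b)] Let $D$ be $\dg(\lambda)$ cut into its tiles of level $h$, or a tile cut into its children. The differences
\[
\maj(\sigma|_D)-\sum_\tau\maj(\sigma|_\tau)\qquad\text{and}\qquad\inv(\sigma|_D)-\sum_\tau\inv(\sigma|_\tau)
\]
are determined by the profiles of the pieces $\tau$ and their positions in $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two vertically adjacent cells lie in different pieces, then both entries are recorded in (P2). So the descents between pieces are known. An open row or column of a tile is open in every child that it meets, and (a) follows.

For (b), equation \eqref{eq:Q} shows that $\inv(\sigma|_D)$ equals
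\begin{equation}\label{eq:attack}
\#\{i<i',\,r:\sigma(i,r)>\sigma(i',r)\}+\#\{i<i',\,r:\sigma(i',r)>\sigma(i,r-1)\}-\sum_{s\in\Des(\sigma|_D)}\arm(s),
\end{equation}
where all cells and arms are taken in $D$.

Consider a descent of $\sigma|_\tau$. Its leg in $D$ exceeds its leg in $\tau$ by an amount that depends only on its column, and is zero unless the column is open. Its arm in $D$ exceeds its arm in $\tau$ by an amount that depends only on its row, and is zero unless the row is open. The descent counts in (P2) and (P3), together with the descents between pieces, therefore account for $\maj$ and for the last sum in \eqref{eq:attack}.

It remains to count the pairs in \eqref{eq:attack} whose two cells lie in different pieces $\tau$ and $\tau'$, where $\tau$ contains the cell in column $i$. Suppose first that $\tau$ and $\tau'$ lie in different vertical strips of the grid. Then the rows of $\tau$ and $\tau'$ containing the two cells are open, since $D$ contains $(i,r)$ and, for a pair of the second kind, $(i',r-1)$. Every cell of $\tau$ is to the left of every cell of $\tau'$, so the number of such pairs is determined by the multisets in (P3). Suppose instead that $\tau$ and $\tau'$ lie in the same vertical strip. Then the cells are $(i,r-1)$ and $(i',r)$, with a grid line between their rows. Both columns cross this line, so both entries are recorded in (P2).
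\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiles}]
Call two fillings equivalent if each tile of level $h$ has the same profile in both, and the numbers $n_\rho$ agree for all patterns of levels $1,\dots,h$. The numbers $n_\pi$ then agree at all levels $0,\dots,h$. In particular, equivalent fillings have the same content.

Apply Lemma~\ref{lem:profile}(b) to $\dg(\lambda)$ and to every tile of levels $1,\dots,h$. Both statistics vanish on single cells. So each of $\maj(\sigma)$ and $\inv(\sigma)$ is a function of the profiles at level $h$, plus a fixed linear combination of the $n_\rho$. Hence $x^\sigma q^{\maj(\sigma)}t^{\inv(\sigma)}$ is constant on each class.

We now list the members of the class of $\sigma$. The profiles at level $h$ are given. Suppose that profiles have been assigned to the tiles of some level $l\ge1$, with the correct data (P1), and with each $\pi$ used $n_\pi$ times. Assign to each of these tiles a pattern beginning with its profile, using each $\rho$ exactly $n_\rho$ times. The number of ways to do this is the product of the factors of $\mult_h(\sigma)$ of level $l$, and exactly one way is sorted. The patterns assign profiles to the tiles of level $l-1$, with each $\pi$ used $n_\pi$ times. Their data (P1) are correct, because the data (P1) of a tile determine those of its children.

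At level $0$ we arrive at a filling. By Lemma~\ref{lem:profile}(a) and induction on the level, its profiles and patterns are the assigned ones. Thus the sequences of choices correspond bijectively to the members of the class. The class therefore has $\mult_h(\sigma)$ members, of which exactly one is $h$-sorted, and the formula follows from Theorem~\ref{thm:HHL}.

Finally we count the classes. In a tile of level at most $h$, an open column has at most $N^2k$ possible data, and an open row has at most $(k+1)^N$. A row or column of $\dg(\lambda)$ of length $H$ gives no open rows or columns at level $h$ if $H\le k$, and gives $\lceil H/k\rceil\le 2H/k$ of them otherwise. So at level $h$ there are at most $2n/k$ open rows and at most $2n/k$ open columns. The profiles at this level can therefore be chosen in at most $\kappa^{2n/k}$ ways.

At level $l\le h$, with $s=2^l$, there are at most $4^s$ shapes and at most $4^s$ choices of open rows and columns. So there are at most $\kappa^s$ profiles, and at most $\kappa^s(\kappa^{s/2})^4=\kappa^{3s}$ patterns. In all there are at most $2\kappa^{3k}$ patterns, and $0\le n_\rho\le n$ for each. This proves the first bound. The stated choice of $h$ gives $k=\Theta(\log n/\log\log n)$ and $\log\kappa=O(\log\log n)$, which proves the second.
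\end{proof}

The saving in Theorem~\ref{thm:tiles} is asymptotic, and is negligible for small diagrams. We do not know whether staircases admit a positive formula with $\exp(O(n^{1-\varepsilon}))$ terms for some $\varepsilon>0$.

\section{Compact formulas for integral and quasisymmetric Macdonald polynomials}\label{sec:JG}

The formulas of \cite{CHMMW} for $J_\lambda$ and $G_\gamma$ build on the multiline queue formula of Corteel, Mandelshtam and Williams \cite{CMW22}, which we restate in terms of tabloids.

A \emph{queue tabloid} is a tabloid $T$ with no repeated letter in any row, such that $A_{r,j}\cap A_{r-1,i}=\varnothing$ whenever $r\ge2$ and $i<j$. Its \emph{type} is the weak composition $\alpha$ with $\alpha_a=j$ if $a\in A_{1,j}$, and $\alpha_a=0$ if $a$ is not in the bottom row. For a segment $(r,j)$ with $r\ge2$, put
\begin{gather*}
U=A_{r,j}\setminus A_{r-1,j},\qquad V=A_{r-1,j}\setminus A_{r,j},\qquad W=C_{r-1,j},\\
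u=|U|=|V|,\qquad z=q^{j-r+1}t^{|W|}.
\end{gather*}
We suppress the dependence of these on $(r,j)$. Let $\bb$ list $U$ in decreasing order. A \emph{multiline queue} is a queue tabloid together with an arrangement $\ba$ of $V$ for each such segment, which pairs $b_i$ with $a_i$. Its weight is $x^T$ times the product, over these segments, of
\begin{equation}\label{eq:mlq}
\prod_{i=1}^u\frac{(1-t)\,q^{(j-r+1)\chi(a_i<b_i)}\,t^{\#\{c\in W\cup\{a_{i+1},\dots,a_u\}\,:\,c\prec_{b_i}a_i\}}}{1-zt^{u-i+1}}.
\end{equation}

\begin{theorem}[{\cite{CMW22}}]\label{thm:CMW}
Let $F_\alpha$ be the total weight of the multiline queues of type $\alpha$. Then $P_\lambda=\sum_\alpha F_\alpha$, summed over the $\alpha\in\mathbb N^N$ whose nonzero parts rearrange to $\lambda$.
\end{theorem}

For a rearrangement $\gamma$ of $\lambda$, the quasisymmetric Macdonald polynomial of \cite{CHMMW} is $G_\gamma=\sum_{\alpha^+=\gamma}F_\alpha$, where $\alpha^+$ is $\alpha$ with its zeros removed. For each segment with $r\ge2$ of a queue tabloid $T$, define
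\[
\Gamma_{r,j}(T)=(1-t)^u\sum_e q^{(j-r+1)(u-d(e))}\,t^{\langle V,W\rangle+\langle W,U\rangle-|W|d(e)}\,w(e),
\]
where $e$ runs over the markings of $V$ over $U$.

\begin{theorem}\label{thm:JG}
We have
\begin{align*}
G_\gamma(X;q,t)&=\sum_{T:\ \mathrm{type}(T)^+=\gamma}x^T\prod_{(r,j),\ r\ge2}\frac{\Gamma_{r,j}(T)}{\prod_{i=1}^u(1-zt^i)},\\
J_\lambda(X;q,t)&=\prod_j(t;t)_{m_j}\sum_Tx^T\prod_{(r,j),\ r\ge2}\Bigl(\Gamma_{r,j}(T)\prod_{i=u+1}^{m_j}(1-zt^i)\Bigr),
\end{align*}
where $T$ runs over queue tabloids of shape $\lambda$. For $u\ge1$, the sum defining $\Gamma_{r,j}(T)$ has at most $2^{u-1}$ terms, and it replaces the $u!$ pairings of the multiline queue formula.
\end{theorem}

\begin{proof}
The denominator of \eqref{eq:mlq} is $\prod_{i=1}^u(1-zt^i)$ for every $\ba$. Since $U$ and $V$ are disjoint, $a_i<b_i$ holds for exactly $u-\des(\ba,\bb)$ indices. By \eqref{eq:Q}, the exponent of $t$ in the numerator is
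\[
\inv(\ba,\bb)+\langle V,W\rangle+\langle W,U\rangle-|W|\des(\ba,\bb).
\]
By Proposition~\ref{prop:local}, the numerators sum to $\Gamma_{r,j}(T)$. This proves the formula for $G_\gamma$. By Theorem~\ref{thm:CMW}, the same sum over all queue tabloids equals $P_\lambda$.

Grouping the factors of Macdonald's normalization \cite[Section~VI.8]{Mac95} by segments gives
\[
J_\lambda=P_\lambda\prod_{(r,j)}\prod_{i=1}^{m_j}\bigl(1-q^{j-r}t^{m_r+\dots+m_{j-1}+i}\bigr).
\]
The segment $(j,j)$ contributes $(t;t)_{m_j}$. For $2\le r\le j$, the segment $(r-1,j)$ contributes $\prod_{i=1}^{m_j}(1-zt^i)$, with the value of $z$ attached to $(r,j)$. The formula for $J_\lambda$ follows.

Finally, the entries of $V$ are distinct, and by \eqref{eq:ballot} the $\prec$-smallest of them cannot be marked. So there are at most $2^{u-1}$ markings.
\end{proof}

Jin and Lin \cite{JL26} have given a different compression of the multiline queue formula for the symmetric polynomials $P_\lambda$. We do not compare its length with that of Theorem~\ref{thm:JG}.

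\end{document}
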